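\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tmu}{\widetilde{\mu}}

\begin{document}

\title[Subconvergence of Type III mean curvature flow]
{A short proof that Type III mean curvature flow subconverges to a self-expander}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng and Sesum on the subconvergence of normalized Type III mean curvature flow to self-expanders. It rests on a pointwise inequality: the cube of the normal speed is controlled by the fraction of weighted area lost during the next unit of time. We also show, by the maximum principle, that under their pinching condition on the initial data the whole normalized flow converges exponentially fast.
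\end{abstract}

\section{Introduction}

Let $x(\cdot,t):M^n\to\R^{n+1}$ be a smooth family of complete immersed hypersurfaces which starts from $x_0$ and moves by the mean curvature flow
\begin{equation}\label{mcf}
\frac{\partial x}{\partial t}=\vec{\mathbf H}=-H\nu .
\end{equation}
We write $\nu$ for a unit normal, $A$ for the second fundamental form and $d\mu_t$ for the area element. A closed hypersurface becomes singular in finite time, and Huisken \cite{H} deduced from his monotonicity formula that Type I singularities are modelled on self-shrinkers. A noncompact hypersurface may flow forever, and the corresponding question concerns its shape as $t\to\infty$.

\begin{defn}
A solution of \eqref{mcf} defined for all $t\ge0$ is of \emph{Type III} if $\Lambda:=\sup_{M\times[0,\infty)}t|A|^2$ is finite.
\end{defn}

The expected models are the self-expanders, which solve $\vec{\mathbf H}=x^\perp$. Ecker and Huisken \cite{EH} proved that entire graphs with bounded gradient give Type III solutions. They showed that these converge after rescaling to a self-expander if $\langle x_0,\nu\rangle^2\le c(1+|x_0|^2)^{1-\delta}$, and that this can fail without such a condition. Self-expanders are the critical points of $\int e^{|x|^2/2}d\mu$ (see Ilmanen \cite{I}), but this integral is infinite in the cases of interest. For asymptotically conical hypersurfaces it can be renormalized \cite{DS,BW}.

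Cheng and Sesum \cite{CS} make no assumption of this kind on the ends. They put $e^{2s}=2t+1$ and
$\tx(p,s)=e^{-s}x(\phi_s(p),t)$,
where the diffeomorphisms $\phi_s$ of $M$, with $\phi_0=\mathrm{id}$, are chosen to make the velocity normal. This gives the \emph{normalized drifting mean curvature flow}
\begin{equation}\label{drift}
\frac{\partial\tx}{\partial s}=\vec{\widetilde{\mathbf H}}-\tx^\perp=-F\nu,
\qquad F:=\tH+\langle\tx,\nu\rangle .
\end{equation}
Tildes mark the geometric quantities of $\tx$. Self-expanders are characterized by $F=0$. Cheng and Sesum observed \cite[Corollary 1.3]{CS} that the weighted area element $dm_s:=e^{|\tx|^2/2}d\tmu_s$ decreases at each point of $M$:
\begin{equation}\label{mono}
\frac{\partial}{\partial s}\,dm_s=-F^2\,dm_s .
\end{equation}
Our starting point is that, for Type III solutions, this loss of area controls the speed on each individual time slice.

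\begin{thm}\label{estimate}
Let $x$ be a Type III solution and let $r>0$. There is a constant $C=C(n,\Lambda,r)$ such that
\begin{equation}\label{key}
|F|^3\,dm_s\le C\,(dm_s-dm_{s+1})
\end{equation}
at every $p\in M$ and $s\ge1$ with $|\tx(p,s)|\le r$.
\end{thm}

Integrating \eqref{key} once gives the main convergence theorem of \cite{CS}. The meaning of smooth convergence is recalled in Section \ref{sec-conv}.

\begin{thm}[{\cite[Theorem 1.7]{CS}}]\label{main}
Let $x$ be a Type III solution with
\begin{equation}\label{gauss}
\int_M e^{-\frac12|x_0|^2}d\mu_0<\infty,
\end{equation}
and let $B=B(q,R)$ be an open ball in $\R^{n+1}$. Suppose there are constants $s_0$ and $C_R$ such that
\begin{equation}\label{control}
|x_0(p)|\le C_R\quad\text{whenever } s>s_0 \text{ and } \tx(p,s)\in B .
\end{equation}
Then every sequence $s_i\to\infty$ has a subsequence along which $\tx(\cdot,s_i)$ converges smoothly in $B$ to a self-expander.
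\end{thm}

\begin{cor}[{\cite[Corollary 1.9]{CS}}]\label{global}
Let $x$ be a Type III solution satisfying \eqref{gauss}. Suppose that \eqref{control} holds for every ball $B(0,R)$, with the same $s_0$. Then every sequence $s_i\to\infty$ has a subsequence along which $\tx(\cdot,s_i)$ converges smoothly in $\R^{n+1}$ to a nonempty, properly immersed self-expander.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The proof in \cite{CS} is the only earlier one we know. It derives a monotonicity formula for an unnormalized drifting flow, rescales it, and builds from it a global entropy by means of the auxiliary weight $e^{-|x_0|^2}$ and an exhaustion of $M$. It then passes from a space-time integral of $F^2$ to limits of given time slices, a step which needs some continuity in time that is not supplied there. Inequality \eqref{key} replaces all of these steps.

\item We keep from \cite{CS} the identity \eqref{mono}, which we rederive, and the use of two standard tools: derivative estimates and compactness of immersions. The step from \eqref{mono} to \eqref{key} is a quantitative form of Barb\u{a}lat's lemma \cite{Ba}, applied along one trajectory of \eqref{drift}.

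\item The limit in Theorem \ref{main} is nonempty if the hypersurfaces meet a fixed compact subset of $B$. In \cite{CS} they are assumed to meet $B$ for large $s$. We do not need this assumption, and it does not rule out an empty limit, as the hyperplane $\{x_{n+1}=1\}$ and the ball $B(e_{n+1},1)$ show.
\end{enumerate}
\end{rem}

Cheng and Sesum also treat two conditions on the initial data. The first is $\lambda H\ge-\langle x_0-q_0,\nu\rangle\ge0$, under which they obtain subconvergence \cite[Theorem 1.10]{CS}. This case turns out to need neither a monotonicity formula nor a compactness theorem, and we get a stronger conclusion from a weaker hypothesis.

\begin{thm}\label{pinched}
Let $x$ be a Type III solution satisfying \eqref{gauss}. Suppose that at $t=0$
\[
|\langle x_0-q_0,\nu\rangle|\le\lambda H
\]
for some $\lambda>0$ and $q_0\in\R^{n+1}$. Then $\sup_M|F|\le Ce^{-s}$ for $s\ge1$. As $s\to\infty$, the maps $\tx(\cdot,s)$ converge uniformly on $M$ and in $C^\infty_{\mathrm{loc}}(M)$ to a properly immersed self-expander.
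\end{thm}

The second condition is handled by the argument that proves Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 1.12]{CS}}]\label{reverse}
Let $x$ be a Type III solution satisfying \eqref{gauss}. Suppose that $-\langle x_0-q_0,\nu\rangle\ge\lambda H\ge0$ at $t=0$ for some $\lambda>0$ and $q_0\in\R^{n+1}$, and let $\tx$ be the normalized drifting flow of $\lambda^{-1/2}(x(\cdot,\lambda t)-q_0)$. Then $G(s)=\int_Me^{-|\tx|^2/2}d\tmu_s$ is nondecreasing. If $G$ is bounded, in particular if the area in $B(0,R)$ grows polynomially in $R$ uniformly in $s$, then the conclusion of Corollary \ref{global} holds.
\end{thm}

The paper is organized in three further sections. Section \ref{sec-mono} proves Theorem \ref{estimate}, and Section \ref{sec-conv} deduces Theorem \ref{main} and Corollary \ref{global}. Section \ref{sec-initial}, which is not needed for these results, proves Theorems \ref{pinched} and \ref{reverse}.

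\section{A pointwise monotonicity estimate}\label{sec-mono}

We use the derivative estimates of Ecker and Huisken \cite{EH1}, in the form given for complete immersions in \cite[Theorem 3.2]{CY}: \emph{if a complete solution of \eqref{mcf} has $|A|\le c$ on $M\times[0,1]$, then $|\nabla^kA|\le C(n,k,c)$ at time $1$.} For a Type III solution, apply this to the interval $[t/2,t]$ rescaled to unit length. We get $t^{k+1}|\nabla^kA|^2\le C(n,k,\Lambda)$, and so
\begin{equation}\label{bounds}
|\nabla^k\tA|\le C_k(n,\Lambda)\qquad\text{for } s\ge1,\ k\ge0 .
\end{equation}
Since $\nabla\langle\tx,\nu\rangle=\tA(\tx^T)$ and $\nabla\tx^T=\mathrm{id}-\langle\tx,\nu\rangle\tA$, it follows that
\begin{equation}\label{Fbounds}
|\nabla^kF|\le C_k'(n,\Lambda)\,(1+|\tx|)\qquad\text{for } s\ge1,\ k\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{estimate}]
For a motion with velocity $-F\nu$ we have
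\begin{equation}\label{var}
\partial_s\,d\tmu_s=-\tH F\,d\tmu_s,\qquad
\partial_s\tfrac12|\tx|^2=-\langle\tx,\nu\rangle F\le\tfrac14\tH^2 .
\end{equation}
The two equalities together give \eqref{mono}. We also have $\partial_s\nu=\nabla F$ and $\partial_s\tH=\Delta F+|\tA|^2F$, so that
\begin{equation}\label{Fevol}
\partial_sF=\Delta F+\langle\tx,\nabla F\rangle+(|\tA|^2-1)F .
\end{equation}

Fix $p$ and $s\ge1$ with $|\tx(p,s)|\le r$. By \eqref{bounds} and \eqref{var}, $|\tx|^2\le r^2+C(n,\Lambda)$ on $\{p\}\times[s,s+1]$. By \eqref{Fbounds} and \eqref{Fevol}, both $|F|$ and $|\partial_sF|$ are then at most some $L=L(n,\Lambda,r)>0$ on this segment. Put $a=|F(p,s)|$. Since $a/L\le1$,
\begin{equation}\label{triangle}
L^2\ \ge\ I:=\int_s^{s+1}F(p,\tau)^2\,d\tau\ \ge\ \int_0^{a/L}(a-L\sigma)^2\,d\sigma=\frac{a^3}{3L}.
\end{equation}
By \eqref{mono}, $dm_{s+1}=e^{-I}dm_s$ at $p$. As $1-e^{-I}\ge I/(1+I)$, we obtain \eqref{key} with $C=3L(1+L^2)$.
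\end{proof}

\section{Subconvergence to an expander}\label{sec-conv}

Let $U$ be an open ball or all of $\R^{n+1}$. Immersions $f_i:M\to\R^{n+1}$ \emph{converge smoothly in $U$} to a proper immersion $f:\Sigma\to U$ if there are open sets $\Sigma_i$ exhausting $\Sigma$, open sets $U_i$ exhausting $U$, and diffeomorphisms $\psi_i:\Sigma_i\to f_i^{-1}(U_i)$ such that $f_i\circ\psi_i\to f$ in $C^\infty_{\mathrm{loc}}(\Sigma)$. We allow $\Sigma$ to be empty, and areas are counted with multiplicity. We use Breuning's version of Langer's compactness theorem \cite{L}.

\begin{thm}[{\cite[Theorem 1.3]{Br}}]\label{compact}
Let $f_i$ be complete immersions. Suppose that $\sup_M|\nabla^kA_{f_i}|$, for each $k\ge0$, and the area of $f_i^{-1}(Q)$, for each compact $Q\subset U$, are bounded independently of $i$. Then a subsequence converges smoothly in $U$. The limit is nonempty if all $f_i(M)$ meet a fixed compact subset of $U$.
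\end{thm}

\begin{rem}\label{proper}
In \cite{Br} this is stated for proper immersions into $\R^{n+1}$. The case of a ball follows by composing with a diffeomorphism of the ball onto $\R^{n+1}$. Properness over $U$ is automatic here. Indeed, the bound on $A$ gives each geodesic ball of small radius $\delta$ an area at least $c\delta^n$. The area bound then makes the closed set $f_i^{-1}(Q)$ totally bounded, hence compact.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\{p\in M:|x_0(p)|\le C_R\}$. By \eqref{gauss}, $m_0(K)$ is finite, and by \eqref{mono}, $m_s(K)$ decreases to a finite limit. For $s>\max(s_0,1)$ the set $N_s=\{p:\tx(p,s)\in B\}$ lies in $K$, by \eqref{control}. We have $d\tmu_s\le dm_s$ and $dm_{s+1}\le dm_s$ everywhere, so \eqref{key} with $r=|q|+R$ gives
\begin{equation}\label{two}
\tmu_s(N_s)\le m_0(K),\qquad
\int_{N_s}|F|^3d\tmu_s\le C\big(m_s(K)-m_{s+1}(K)\big)\longrightarrow0 .
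\end{equation}

Let $s_i\to\infty$. By \eqref{bounds}, the first bound in \eqref{two} and Theorem \ref{compact}, a subsequence of $\tx(\cdot,s_i)$ converges smoothly in $B$ to some $f:\Sigma\to B$. For compact $\Omega\subset\Sigma$ and large $i$ we have $\psi_i(\Omega)\subset N_{s_i}$. The second bound in \eqref{two} therefore gives
\[
\int_\Omega|\vec{\mathbf H}_f-f^\perp|^3d\mu_f=\lim_{i\to\infty}\int_{\psi_i(\Omega)}|F|^3d\tmu_{s_i}=0 .
\]
Hence $f$ is a self-expander.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Now \eqref{two} holds for every ball $B(0,R)$, so the same argument applies with $U=\R^{n+1}$. From $|H|\le\sqrt{n\Lambda/t}$ we get
\begin{equation}\label{displacement}
|x(p,t)-x_0(p)|\le2\sqrt{n\Lambda t}.
\end{equation}
For a fixed $p$, the points $e^{-s}x(p,t)\in\tx(M,s)$ thus stay bounded, and the limit is nonempty.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} uses only that the sets $N_{s_i}$, for the given sequence, lie in one Borel set $K$ with $m_0(K)<\infty$. In particular it covers the variant in \cite[Remark 1.8]{CS}, where $\int_Mf_0\,dm_0<\infty$ for a positive function $f_0$, and $f_0\ge c_0>0$ on $N_s$: take $K=\{f_0\ge c_0\}$.
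\end{rem}

\section{Convergence under conditions on the initial data}\label{sec-initial}

Under \eqref{mcf}, both $H$ and $2tH+\langle x-q_0,\nu\rangle$ solve
\begin{equation}\label{jacobi}
(\partial_t-\Delta)u=|A|^2u;
\end{equation}
see \cite{EH,Sm}. The Type III condition allows $|A|$ to be unbounded near $t=0$, so we prove the maximum principle that we need. The cutoff function is that of \cite{EH1}. The use of a power of $t$ to absorb a curvature bound $c/t$ is modelled on the local maximum principles for Ricci flow in \cite{LT}.

\begin{lem}\label{maxprinc}
Let $x$ be a Type III solution satisfying \eqref{gauss}. Then each $x(\cdot,t)$ is proper. If $a,b\in\R$ and the function $u=aH+b\,(2tH+\langle x-q_0,\nu\rangle)$ is nonpositive at $t=0$, then it is nonpositive for all $t$.
\end{lem}

\begin{proof}
By \eqref{displacement}, \eqref{gauss} and $d\mu_1\le d\mu_0$, the preimage of any ball under $x(\cdot,1)$ has finite area. So $x(\cdot,1)$ is proper by Remark \ref{proper}, and every $x(\cdot,t)$ is proper by \eqref{displacement}.

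Fix $T>0$ and $R\ge1$, and let $\eta=1-R^{-2}(|x-q_0|^2+2nt)$. The set $S=\{\eta\ge0,\ t\le T\}$ is compact, again by \eqref{displacement}. On $S$ we have $(\partial_t-\Delta)\eta=0$ and $|\nabla\eta|\le2/R$. Choose $\varepsilon\in(0,1]$ with $\varepsilon|A|^2\le1$ on $S$. Then on $S$
\[
(t+\varepsilon)|A|^2\le\Lambda+1,\qquad |u|\le CR\,(t+\varepsilon)^{-1/2},
\]
where, here and below, $C$ is independent of $R$ and $\varepsilon$.

Let $k=\Lambda+2$ and $w=(t+\varepsilon)^{-k}\eta^{2k+1}u$. At a positive maximum of $w$ on $S$ we have $t>0$, $\eta>0$ and $\nabla u/u=-(2k+1)\nabla\eta/\eta$. There \eqref{jacobi} gives
\begin{align*}
0\le(\partial_t-\Delta)\log w
&=-\frac{k}{t+\varepsilon}+|A|^2+(2k+1)(2k+2)\frac{|\nabla\eta|^2}{\eta^2}\\
&\le-\frac1{t+\varepsilon}+\frac{C}{R^2\eta^2}.
\end{align*}
So $\eta^2\le C(t+\varepsilon)R^{-2}$ at that point, and hence $w\le CR^{-2k}$ there. In all cases, therefore, $\eta^{2k+1}u\le C(T+1)^kR^{-2k}$ on $S$. Letting $R\to\infty$ gives $u\le0$ on $M\times[0,T]$.
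\end{proof}

\begin{proof}[Proof of Theorem \ref{pinched}]
Lemma \ref{maxprinc} with $a=-\lambda$ and $b=\pm1$ gives
\[
|2tH+\langle x-q_0,\nu\rangle|\le\lambda H\qquad\text{for all } t\ge0 .
\]
The value of $F$ at $(p,s)$ is that of $e^{-s}\big((2t+1)H+\langle x,\nu\rangle\big)$ at $(\phi_s(p),t)$. Hence, for $s\ge1$,
\[
|F|\le e^{-s}\big((\lambda+1)H+|q_0|\big)\le Ce^{-s}.
\]
Integrating $\partial_s\tx=-F\nu$ and $\partial_s\tg=-2F\tA$, we see that $\tx(\cdot,s)$ converges uniformly to a proper map $\tx_\infty$, and that the metrics $\tg_s$, $s\ge1$, are uniformly equivalent.

Smoothness of the convergence follows by the usual interpolation. By \eqref{Fbounds}, each $|\nabla^kF|$ is bounded on compact subsets of $M$, uniformly in $s\ge1$. For a tensor $P$ and $0<\delta\le1$, Taylor's formula along geodesics gives
\[
|\nabla P|(p)\le C\big(\delta^{-1}\sup|P|+\delta\sup|\nabla^2P|\big),
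\]
with suprema over the unit geodesic ball about $p$. By induction, each $|\nabla^kF|$ decays exponentially on compact sets. By \eqref{bounds}, so do all covariant derivatives of $\partial_s\tx$ and $\partial_s\tg$.

In a fixed chart, the Christoffel symbols $\Gamma$ have $\partial_s\Gamma=\tg^{-1}*\nabla\partial_s\tg$. The partial derivatives of order $j$ of a tensor are polynomials in its covariant derivatives and in the partial derivatives of $\Gamma$ of order less than $j$. Induction on $j$ thus bounds all partial derivatives of $\Gamma$, and then all partial derivatives of $\partial_s\tx$ decay exponentially. So $\tx(\cdot,s)\to\tx_\infty$ in $C^\infty_{\mathrm{loc}}(M)$, and $\tx_\infty$ is an immersion with $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
Lemma \ref{maxprinc} with $(a,b)=(-1,0)$ and $(a,b)=(\lambda,1)$ shows that $F\le0\le\tH$ for all $s$. By \eqref{var}, the measure $d\gamma_s=e^{-|\tx|^2/2}d\tmu_s$ satisfies
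\[
\partial_s\,d\gamma_s=F(F-2\tH)\,d\gamma_s\ge F^2d\gamma_s .
\]
Hence $G$ is nondecreasing, and $d\gamma_{s+1}\ge(1+I)\,d\gamma_s$ with $I$ as in \eqref{triangle}. Suppose $G$ is bounded, and let $N_s=\{p:|\tx(p,s)|<R\}$. For $s\ge1$, \eqref{triangle} gives
\[
\tmu_s(N_s)\le e^{R^2/2}\sup G,\qquad
\int_{N_s}|F|^3d\tmu_s\le3Le^{R^2/2}\big(G(s+1)-G(s)\big)\longrightarrow0 .
\]
These bounds take the place of \eqref{two} in the proof of Corollary \ref{global}. Finally, a uniform polynomial area bound makes $G$ bounded, as one sees by summing over the shells $\{j\le|\tx|<j+1\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} I. Barb\u{a}lat, \emph{Syst\`emes d'\'equations diff\'erentielles d'oscillations non lin\'eaires}, Rev. Math. Pures Appl. \textbf{4} (1959), 267--270.

\bibitem{BW} J. Bernstein and L. Wang, \emph{Relative expander entropy in the presence of a two-sided obstacle and applications}, arXiv:1906.07863.

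\bibitem{Br} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386; arXiv:1201.4562.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490; arXiv:math/0703694.

\bibitem{CS} L. Cheng and N. Sesum, \emph{Asymptotic behavior of Type III mean curvature flow on noncompact hypersurfaces}, arXiv:1403.0235. Statement numbers refer to the arXiv text.

\bibitem{DS} A. Deruelle and F. Schulze, \emph{Generic uniqueness of expanders with vanishing relative entropy}, arXiv:1812.08504.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem{EH1} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

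\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{I} T. Ilmanen, \emph{Lectures on mean curvature flow and related equations}, lecture notes, Trieste, 1995.

\bibitem{L} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. \textbf{270} (1985), 223--234.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flow}, arXiv:2005.03189.

\bibitem{Sm} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. \textbf{95} (1998), 225--236.

\end{thebibliography}

\end{document}
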